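\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}

\begin{document}

\title{On the motive of a K3 surface with large Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}: Pedrini proved that the Chow motive of a complex K3 surface with Picard number $19$ or $20$ is of abelian type, and therefore finite dimensional. We give an elementary proof. Adding to the holomorphic $2$-form a form pulled back from the base of a genus one fibration changes the surface, but not the Jacobian of the fibration. Two such changes reproduce the effect of any rational reflection on the transcendental cohomology, so by Witt's theorem finitely many of them lead to a Kummer surface. The proof does not use the Torelli theorem, the surjectivity of the period map, embedding theorems for integral lattices, symplectic involutions or derived categories.
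\bigskip

\section{Introduction}

All varieties are defined over $\C$. We write $A_i(X)$ for the group of $i$-cycles on $X$ modulo rational equivalence, tensored with $\Q$, and $h(X)$ for the motive of a smooth projective variety in the covariant category $\sM_{rat}(\C)$ of Chow motives with rational coefficients. A motive is {\it of abelian type} if it belongs to the subcategory generated by the motives of abelian varieties under direct sums, tensor products and direct summands. The Lefschetz motive $\bL$ and the motives of curves are of abelian type (see [Sch]).

A motive is {\it finite dimensional} if it is a sum $M^+\oplus M^-$ with $\wedge^nM^+=0$ and $S^nM^-=0$ for some $n$. Motives of abelian type have this property [Ki], and the conjecture of Kimura and O'Sullivan predicts that all motives do. For K3 surfaces the easy case is that of a Kummer surface, which is dominated by an abelian surface. Pedrini [Ped, Theorem 2] showed that $h(X)$ is of abelian type for every K3 surface $X$ with Picard number $\rho(X)=19$ or $20$. For recent results on families with $\rho=16$ see [F-F, Theorem 9.7].

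We know of three earlier ways to obtain Pedrini's theorem.

(a) The proof in [Ped] starts from Morrison's theorem [Mor] that $X$ has a symplectic involution whose quotient is birational to a Kummer surface. This rests on Nikulin's embedding theorems for lattices and on the Torelli theorem. One must then know that the involution acts trivially on $A_0(X)$, which was proved with derived categories in [Huy 1], and for all symplectic involutions in [Vo 2].

(b) By Ma's sandwich theorem [Ma, \S 2], $X$ is dominated by a Kummer surface. This is enough, as observed in [La, proof of Corollary 6.11], and it is the shortest of the three routes. Ma's proof combines Morrison's theorem, Nikulin's description of the transcendental lattice of a quotient by a symplectic involution, and the Torelli theorem.

(c) By the surjectivity of the period map $X$ is isogenous to a Kummer surface. Isogenous K3 surfaces have isomorphic motives by [Huy 3], where the proof goes through twisted derived equivalences.

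The purpose of this note is to prove the theorem without any of these results. Apart from textbook facts on surfaces and on quadratic forms over $\Q$, we only use the Newlander--Nirenberg theorem and the Bloch--Srinivas argument.

In \S 2 we check that a surface with a genus one fibration has a motive of abelian type if and only if its Jacobian surface has one (Proposition 1). The idea is due to Bloch, Kas and Lieberman [BKL], and Kawabe [Ka] shows that for minimal fibrations the two motives are even isomorphic.

In \S 3 we prove Pedrini's theorem (Theorem 1). We twist genus one fibrations on K3 surfaces by Verbitsky's method [Ve], [BDV], which gives the twisted surface and its period at the same time (Proposition 2). A reflection amounts to two twists (Lemma 2), and the last surface in the chain is recognized by Nikulin's criterion [N 1] for Kummer surfaces (Lemma 3). Propositions 1 and 2 and Lemma 3 are thus known, and we include their proofs. The strategy also has precedents. Mukai [Muk] and Nikulin [N 2] link isogenous K3 surfaces through auxiliary ones, Buskin [Bu] and Huybrechts [Huy 3] factor isogenies into reflections, and Ma [Ma, \S 3] uses chains of Jacobian fibrations to reach a surface to which Morrison's theorem applies. The simplification comes from combining Lemma 2 with Proposition 2. Every surface in the chain is then constructed directly, and only rational subspaces have to be followed along the way.

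In \S 4 we work out one twist explicitly and list the cases with $\rho=17,18$ covered by the same proof.

\section{Surfaces with a genus one fibration}

In this section all surfaces are smooth, projective and irreducible. We use the following form of the argument of Bloch and Srinivas ([B-S], [Vo 1, Theorem 10.19]). If $Z\in A_2(S\times S)$ acts as zero on $A_0(S)$, then $Z$ is represented by a cycle supported on $D\times S$, for some possibly reducible curve $D\subset S$.

\begin{lm}
Let $\varphi:S\dashrightarrow S'$ be a dominant rational map of surfaces.\par
(i) If $h(S)$ is of abelian type, then so is $h(S')$.\par
(ii) The converse holds if all the points of a general fibre of $\varphi$ have the same class in $A_0(S)$.
\end{lm}

\begin{proof}
Blowing up a point adds a summand $\bL$ to the motive and does not change $A_0$. So we may assume that $\varphi$ is a morphism, of degree $n$ and with graph $\Gamma$. Since $\Gamma\circ\Gamma^t=n\Delta_{S'}$, the motive $h(S')$ is a direct summand of $h(S)$, and (i) follows.

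Under the hypothesis of (ii), the correspondence $Z=\Delta_S-\frac1n\Gamma^t\circ\Gamma$ kills the points of a dense open subset of $S$, and these generate $A_0(S)$. Hence $Z$ is supported on some $D\times S$. Let $j:\tilde D\to S$ be the normalization of $D$ and lift $Z$ to $Z'\in A_2(\tilde D\times S)$. Then
$$\Delta_S=\tfrac1n\,\Gamma^t\circ\Gamma+Z'\circ\Gamma_j^t .$$
Thus the identity of $h(S)$ factors through $h(S')\oplus(h(\tilde D)\otimes\bL)$, and $h(S)$ is a direct summand of this motive.
\end{proof}

A {\it genus one fibration} is a morphism $\pi:S\to\P^1$ whose general fibre is a smooth connected curve of genus one. It need not have a section. By its {\it Jacobian surface} we mean any smooth projective model $J\to\P^1$ of the Jacobian of the generic fibre.

\begin{prop}
Let $J$ be the Jacobian surface of a genus one fibration $\pi:S\to\P^1$. Then $h(S)$ is of abelian type if and only if $h(J)$ is.
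\end{prop}

\begin{proof}
Let $H$ be an ample divisor on $S$, of degree $d$ on the fibres. Sending a point $x$ of a smooth fibre $F$ to $\sO_F(dx-H|_F)\in Pic^0(F)$ defines a dominant rational map $S\dashrightarrow J$. If $x$ and $y$ have the same image, then they lie on the same fibre and $dx\sim dy$ on it, so $[x]=[y]$ in $A_0(S)$. Both parts of Lemma 1 apply.
\end{proof}

\section{Complex K3 surfaces}

Let $U$ be the hyperbolic plane, let $\Lambda=U^3\oplus E_8(-1)^2$, and put $V=\Lambda\otimes\Q$, a quadratic space of signature $(3,19)$. A {\it root} is a vector of $\Lambda$ of square $-2$. A {\it marking} of a K3 surface $X$ is an isometry $H^2(X,\Z)\simeq\Lambda$, which we treat as an identification. Let $\omega$ be a nonzero holomorphic $2$-form on $X$. By the Lefschetz theorem on $(1,1)$-classes, $Pic(X)=NS(X)=\Lambda\cap[\omega]^\perp$, whether or not $X$ is projective. Therefore
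$$T(X)=NS(X)^\perp\subset V$$
is the smallest subspace of $V$ whose complexification contains $[\omega]$. Note that $T(X)$ denotes a vector space over $\Q$. If $X$ is projective, $NS(X)$ has signature $(1,\rho-1)$ and $T(X)$ is nondegenerate of dimension $22-\rho$. We need three standard facts.

\smallskip
(A) Let $X$ be projective and let $v\in NS(X)$ satisfy $v^2\ge0$. Then a product of reflections in roots of $NS(X)$ takes $v$ or $-v$ to a nef class [Huy 2, Ch.~8, \S 2]. So $v$ becomes nef after a change of marking which preserves the subsets $NS(X)$ and $T(X)$ of $V$.

(B) On a projective K3 surface, a nonzero nef class of square zero is a multiple of the fibre class of a genus one fibration [Huy 2, Ch.~2, Proposition 3.10].

(C) A compact complex surface with a line bundle of positive square is projective [BHPV, IV.6.2].
\smallskip

The next statement is essentially the two-dimensional case of [Ve, Theorem 1.10] and [BDV, Theorem 3.3].

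\begin{prop}
Let $\pi:X\to\P^1$ be a genus one fibration on a projective K3 surface, with fibre class $f$, and let $t\in\C$. There is a K3 surface $X_t$, with the same underlying oriented manifold as $X$, whose holomorphic $2$-form has class $[\omega]+tf$. If $X_t$ is projective, then $\pi:X_t\to\P^1$ is a genus one fibration with the same Jacobian surface as $\pi:X\to\P^1$.
\end{prop}

\begin{proof}
Choose a real $2$-form $\eta$ on $\P^1$ with integral $1$ and put
$$\omega_t=\omega+t\,\pi^*\eta .$$
This is a closed form of class $[\omega]+tf$. Since $\pi^*\eta$ has type $(1,1)$ and square zero, we have $\omega_t\wedge\omega_t=0$ and $\omega_t\wedge\overline{\omega}_t=\omega\wedge\overline\omega$. By the first equation $\omega_t=\alpha\wedge\beta$ locally, and by the second $\alpha,\beta,\overline\alpha,\overline\beta$ is a basis of the complex $1$-forms. Declaring $\alpha$ and $\beta$ to be of type $(1,0)$ defines an almost complex structure with the same orientation as $X$. Its $(0,1)$-vectors form the kernel of $\omega_t$, which is stable under brackets because $\omega_t$ is closed. By the Newlander--Nirenberg theorem we obtain a complex surface $X_t$. It is compact and simply connected, and $\omega_t$ is a nowhere vanishing holomorphic $2$-form on it. So $X_t$ is a K3 surface.

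If $z$ is a local coordinate on $\P^1$, then $\pi^*dz\wedge\omega_t=0$, so $\pi$ is holomorphic on $X_t$. A $(0,1)$-vector of $X$ tangent to a smooth fibre lies in the kernels of $\omega$ and of $\pi^*\eta$, hence in that of $\omega_t$. So the smooth fibres keep their complex structure. Over the set $B$ of regular values of $\pi$, the two fibrations therefore have the same local system $R^1\pi_*\Z$, with the same Hodge decomposition on each stalk. Hence their Jacobians are isomorphic as analytic families of elliptic curves over $B$.

If $X_t$ is projective, this isomorphism is algebraic. Indeed, after removing finitely many points from $B$, the two families have equations $y^2=x^3+ax+b$ and $y^2=x^3+a'x+b'$ with coefficients in $\C(z)$. The isomorphism is given by a holomorphic function $c$ on $B$ with $a'=c^4a$ and $b'=c^6b$. A power of $c$ is then rational, so $c$ has no essential singularity and is itself rational.
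\end{proof}

\begin{defn}
Two nondegenerate subspaces $T,T'\subset V$ are {\it adjacent} if there is a nonzero $f\in T^\perp$ such that $f^2=0$ and
$$T\oplus\Q f=T'\oplus\Q f .$$
In this case $f\in T'^\perp$, so the relation is symmetric. Moreover $T'$ is the image of $T$ under an isometry $x\mapsto x+\lambda(x)f$, where $\lambda:T\to\Q$ is linear.
\end{defn}

\begin{cor}
Let $X$ be a marked projective K3 surface and let $T'$ be adjacent to $T(X)$. There is a marked projective K3 surface $X'$ with $T(X')=T'$, such that $h(X)$ is of abelian type if and only if $h(X')$ is.
\end{cor}

\begin{proof}
The vector $f$ of Definition 1 lies in $NS(X)\otimes\Q$. By (A) and (B), after rescaling $f$ and changing the marking, we may assume that it is the fibre class of a genus one fibration. Let $g:T(X)\to T'$ be the isometry $x\mapsto x+\lambda(x)f$. Extend $g$ and $\lambda$ linearly over $\C$, and take $X'=X_t$ with $t=\lambda([\omega])$. Then $[\omega_t]=g([\omega])$. As $g$ is an isomorphism defined over $\Q$, we get $T(X')=T'$. Since $T'$ is isometric to $T(X)$, the space $NS(X')\otimes\Q=T'^\perp$ has signature $(1,\rho-1)$. So $X'$ is projective by (C), and we conclude by Propositions 1 and 2.
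\end{proof}

\begin{lm}
Let $T,T'\subset V$ be isometric nondegenerate subspaces, and suppose that $T^\perp$ contains a nonzero isotropic vector. Then there is a chain $T=T_0,T_1,\dots,T_m=T'$ in which consecutive subspaces are adjacent.
\end{lm}

\begin{proof}
By the theorems of Witt and Cartan--Dieudonn\'e [Lam, Ch.~I], a product of reflections of $V$ takes $T$ to $T'$. Reflections preserve the hypothesis on $T$, so we may assume that $T'=s(T)$, where $s$ is the reflection in a hyperplane $b^\perp$. If $b\in T$, then $T'=T$. Otherwise $b$ is not orthogonal to $T^\perp$. A nondegenerate space with a nonzero isotropic vector is spanned by its isotropic vectors, so there is $f\in T^\perp$ with $f^2=0$ and $f\cdot b\neq0$. The subspace
$$T_1=(T\oplus\Q f)\cap b^\perp$$
is a complement to $\Q f$ in $T\oplus\Q f$, hence it is adjacent to $T$. Applying $s$, which fixes $T_1$, we see that it is also adjacent to $s(T)$.
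\end{proof}

The end point of the chain is provided by the following form of Nikulin's criterion [N 1].

\begin{lm}
There is a subspace $W\subset V$, isometric to $U^3\otimes\Q$, such that every marked projective K3 surface $X$ with $T(X)\subset W$ is rationally dominated by an abelian surface.
\end{lm}

\begin{proof}
Fix an abelian surface $A$ and a marking of its Kummer surface $Y$. Let $e_1,\dots,e_{16}\in\Lambda$ be the classes of the exceptional curves of $Y\to A/\pm1$, and let $W$ be their orthogonal complement in $V$. Then $W$ is isometric to $H^2(A,\Q)$ with the form doubled, hence to $U^3\otimes\Q$. We have $\sum e_i\in2\Lambda$, because this is the class of the branch divisor of a double cover of $Y$. Also, the only roots in $W^\perp$ are the $\pm e_i$. Indeed, such a root is effective on $Y$ up to sign, by Riemann--Roch. It is orthogonal to the pull-back of an ample class of $A/\pm1$, so it is an integral combination of the $e_i$, and $e_i\cdot e_j=-2\delta_{ij}$.

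Now suppose that $T(X)\subset W$, so that $e_i\in NS(X)$. The orthogonal complement $P$ of the $e_i$ in $NS(X)\otimes\Q$ contains vectors of positive square. The hyperplanes $r^\perp$, for $r$ a root of $NS(X)$, are locally finite in the positive cone, and only the $e_i^\perp$ contain $P$. So there is an integral class $v\in P$ with $v^2>0$ which is orthogonal to no root of $NS(X)$ other than the $\pm e_i$. By (A) we may assume that $v$ is nef.

By Riemann--Roch exactly one of $\pm e_i$ is the class of an effective divisor $E_i$ on $X$. Each component of $E_i$ is orthogonal to $v$. By the Hodge index theorem and adjunction it is a smooth rational curve of square $-2$, so its class is one of the $[E_j]$. These classes are linearly independent, hence $E_i$ is itself such a curve. Thus $E_1,\dots,E_{16}$ are disjoint smooth rational curves whose sum is divisible by $2$ in $Pic(X)$.

On the double cover of $X$ branched along $\sum E_i$, the ramification divisor is canonical and consists of $16$ disjoint $(-1)$-curves. Contracting them gives a projective surface with trivial canonical bundle and Euler number $2\cdot24-32-16=0$. By the classification of surfaces it is abelian.
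\end{proof}

\begin{thm}[{[Ped, Theorem 2]}]
If $X$ is a complex projective K3 surface with $\rho(X)=19$ or $20$, then $h(X)$ is of abelian type. In particular it is finite dimensional.
\end{thm}

\begin{proof}
Choose a marking of $X$. The space $T(X)$ has an orthogonal basis of at most three vectors, and $U\otimes\Q$ represents every rational number. Hence $T(X)$ is isometric to a subspace $T'$ of the space $W\simeq U^3\otimes\Q$ of Lemma 3. The space $T(X)^\perp$ is indefinite of dimension at least $5$, so it contains a nonzero isotropic vector by Meyer's theorem [Se, Ch.~IV, \S 3.2]. By Lemma 2, a chain of adjacent subspaces joins $T(X)$ to $T'$.

Applying Corollary 1 along this chain, we get a marked projective K3 surface $X'$ with $T(X')=T'\subset W$, such that $h(X)$ is of abelian type if $h(X')$ is. By Lemma 3 an abelian surface dominates $X'$, so $h(X')$ is of abelian type by Lemma 1 (i).
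\end{proof}

\begin{rk}
The proof applies to every projective K3 surface $X$ such that $T(X)$ embeds isometrically in $U^3\otimes\Q$. By [Ma, \S 3] these are the K3 surfaces which dominate a Kummer surface. The conclusion for them can also be deduced from [Huy 3].
\end{rk}

\section{Examples}

(i) Here is a case where one twist is enough. The lattice $W\cap\Lambda\simeq U(2)^3$ has a basis made of three mutually orthogonal pairs $u_i,v_i$ of isotropic vectors with $u_i\cdot v_i=2$. Let $X$ be a marked K3 surface such that $T(X)$ is spanned by
$$x_1=u_1+v_1+e_1,\qquad x_2=u_2+v_2 .$$
Then $\rho(X)=20$. Since $x_1^2=2$, while integral transcendental classes on a Kummer surface have square divisible by $4$, the surface $X$ is not Kummer. The vector $f=e_1+u_1+u_3+\frac12v_3$ is isotropic and orthogonal to $T(X)$. So $T(X)$ is adjacent to the span of $x_1-f=v_1-u_3-\frac12v_3$ and $x_2$, which lies in $W$. Hence $X$ has a genus one fibration with the same Jacobian surface as a genus one fibration on a Kummer surface.

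\medskip
(ii) Suppose that $\rho(X)=18$ and that $T(X)$ contains a nonzero isotropic vector. Then $T(X)$ is the orthogonal sum of $U\otimes\Q$ and two lines, so it embeds in $U^3\otimes\Q$. By Remark 1, $h(X)$ is of abelian type.

\medskip
(iii) The same holds if $\rho(X)=17$ and $T(X)$ contains a totally isotropic plane, because $T(X)$ is then the orthogonal sum of $U^2\otimes\Q$ and a line. This covers the transcendental lattices $U(k)\oplus U(m)\oplus\langle-2n\rangle$ for all $k,m,n>0$.

\end{document}
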